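\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{On the tail of electronic densities and the failure\\ of the Kohn--Sham hypothesis for the helium dimer.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exact ground state density of the helium dimer, at any sufficiently large nuclear distance, is not the density of a pure or mixed ground state of non-interacting electrons in any potential of Lieb's class $L^{3/2}+L^\infty$. In this class, the Kohn--Sham hypothesis thus fails for a neutral, closed-shell molecule with a non-degenerate ground state. Spin-dependent and magnetic potentials do not restore it. The cause is a narrow valley in the tail of the density, which we describe for any number of electrons.
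\end{abstract}

\section{Introduction.}

Density Functional Theory is a main motivation for the study of exact electronic densities. In the form given by Kohn and Sham \cite{KS}, it assumes that the ground state density of a molecule is also a ground state density of non-interacting electrons in some local potential. Molecular densities are real analytic away from the nuclei \cite{FHHS,JN}, so one may hope that they are regular enough for this. We show that the assumption, in its standard mathematical form, is false for two helium atoms. The obstruction lies in a region where the density is analytic and positive.

Fix nuclei of charges $Z_\ell>0$ at points $R_\ell\in\R^3$ and put $V(x)=-\sum_\ell Z_\ell|x-R_\ell|^{-1}$. For $N\geq2$, let
\[
H_N=\sum_{j=1}^N\bigl(-\Delta_{x_j}+V(x_j)\bigr)+\sum_{i<j}|x_i-x_j|^{-1}
\]
act on $\bigwedge^NL^2(\R^3;\C^2)$, and let $H_N\psi=E\psi$, $\|\psi\|=1$. As in \cite{JN}, we regard the density as the squared norm of a vector-valued function:
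\[
\rho(x)=\|u(x)\|^2,\qquad u(x)=\sqrt N\,\psi(x;\cdot)\in\C^2\otimes\textstyle\bigwedge^{N-1}L^2(\R^3;\C^2).
\]
We call $\rho$ \emph{Kohn--Sham representable} if, for some real $v\in L^{3/2}(\R^3)+L^\infty(\R^3)$, it is the density of a minimizer of $\Tr(-\Delta+v)\gamma$ among the operators $\gamma$ on $L^2(\R^3)$ with $0\leq\gamma\leq2$, $\Tr\gamma=N$ and finite kinetic energy. This covers all pure and mixed non-interacting ground states. The class of potentials is Lieb's \cite{Li}; note that $v$ need not decay.

It is classical that some densities are not representable by pure ground states \cite{Le,Li}. For molecular densities and ensembles, a counterexample appeared recently.

\begin{theorem}[\cite{O}]\label{th:O}
There is a molecule with three electrons and two nuclei of equal integer charge whose ground state density is not Kohn--Sham representable.
\end{theorem}

That system is an open-shell ion with a spin-degenerate ground state, and its nuclear charge is specified by a non-numerical formula. The statement leaves open the case of neutral closed-shell molecules made of actual elements, and that of spin-dependent potentials. Our main result is the following.

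\begin{theorem}\label{th:He}
Take $N=4$ and two nuclei of charge $2$ at $R_\pm=(0,0,\pm d)$. There is $d_0$ such that, for every $d\geq d_0$, the ground state is non-degenerate and its density is not Kohn--Sham representable.
\end{theorem}

It follows from results that involve no large parameter. Let $K=1\otimes H_{N-1}$ and $\Sigma=\inf\operatorname{spec}K$. We shall assume:
\begin{itemize}
\item[(A)] $\Sigma$ is a discrete eigenvalue of $K$, with eigenprojection $P$; $E<\Sigma$; and $Pu(x)=f(x)\Phi$ for a fixed unit vector $\Phi\in\operatorname{Ran}P$ and a real function $f$.
\end{itemize}
The last condition holds, for instance, if $\psi$ is a real singlet and the ground level of the cation is a single spin doublet. One calls $f$ the Dyson orbital. Set $r=|x|$ and
\[
\kappa=\sqrt{\Sigma-E},\qquad Q=\sum_\ell Z_\ell-N+1,\qquad \nu=\frac Q{2\kappa},\qquad w(r)=r^{\nu-1}e^{-\kappa r}.
\]

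\begin{theorem}\label{th:tail}
Assume {\rm(A)}. There is $a\in C^\infty(\mathbb S^2)$ such that $f(r\omega)/w(r)\to a(\omega)$ and $\rho(r\omega)/w(r)^2\to a(\omega)^2$ uniformly as $r\to\infty$. If $a(\omega_0)=0$ and $\nabla a(\omega_0)\neq0$, then, for large $r$ in a conic neighbourhood of $\omega_0$,
\begin{equation}\label{eq:valley}
C^{-1}\bigl(f^2+r^{-8}w^2\bigr)\leq\rho\leq C\bigl(f^2+r^{-8}w^2\bigr).
\end{equation}
\end{theorem}

Let $z$ be the third coordinate, $\sigma$ the reflection $z\mapsto-z$, and $\cG$ the group of orthogonal maps preserving the $z$-axis.

\begin{theorem}\label{th:crit}
Let $N\in\{3,4\}$ and assume {\rm(A)}. If $\rho$ is $\cG$-invariant, $f$ is odd in $z$, and $|a(\omega)|\geq c|\omega_z|$ for some $c>0$, then $\rho$ is not Kohn--Sham representable.
\end{theorem}

For arbitrary $N$, and without symmetry, we exclude the usual picture of a decaying potential with a non-degenerate highest occupied level at minus the ionization energy $\kappa^2$ (cf.\ \cite{AB}).

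\begin{theorem}\label{th:gen}
Assume {\rm(A)}, and that $a$ has a zero where $\nabla a\neq0$. Let $v$ be the sum of an $L^{3/2}$ function and a bounded function tending to $0$ at infinity. If $\rho=\sum_{j=1}^n\varphi_j^2$ with real eigenfunctions $\varphi_j$ of $-\Delta+v$, then at least two linearly independent $\varphi_j$ have eigenvalue $\geq-\kappa^2$.
\end{theorem}

The mechanism behind \eqref{eq:valley} was found formally by Gori-Giorgi, G\'al and Baerends \cite{GGB}: the coupling to excited states of the cation can carry the slow decay of $f$ onto its nodal plane. They also noted the conflict with the usual Kohn--Sham asymptotics. Our proof uses the differential inequalities of \cite{HH,AHHM}; for the leading asymptotics of positive ground states, see \cite{CHH,Go}. Theorem~\ref{th:O} is quoted for comparison only, and we do not claim that its mechanism is different.

The main difficulty in Theorem~\ref{th:crit} is that an ensemble may fill the valley with extra orbitals at the Fermi level, with arbitrarily small occupations. We exclude them by Courant's nodal theorem and the positivity of a stream function. The main difficulty in Theorem~\ref{th:He} is that the two lowest levels of He$_2^+$ are exponentially close. We have to order them, and to compute $a$ without using their gap.

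We do not compute $d_0$, and we do not exclude potentials outside Lieb's class.

Section~\ref{s:tail} contains the estimates on $u$. Section~\ref{s:KS} deals with the non-interacting problem and Section~\ref{s:He} with the dimer. The theorems are derived in Section~\ref{s:proofs}. Section~\ref{s:ext} treats spin and currents. Some computations are postponed to the Appendix.

\section{Basic tools and asymptotics of the density.}\label{s:tail}

\subsection{Notation and basic tools.}

The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\leq X\leq CY$. We write $\cS^m$ for the smooth scalar, vector or operator valued functions, defined for large $r$, whose derivatives of order $j$ are $O(r^{m-j})$. With $y=(y_1,\dots,y_{N-1})$ and $W(x)=\sum_j|x-y_j|^{-1}$, the eigenvalue equation reads
\[
\cD u=0,\qquad \cD=-\Delta_x+\kappa^2+V(x)+W(x)+A,\qquad A=K-\Sigma\geq0 .
\]
We use Kato's inequality $\Delta\|Y\|\geq\operatorname{Re}\langle Y/\|Y\|,\Delta Y\rangle$ and the following facts, in which $v\in L^{3/2}+L^\infty$.

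\begin{itemize}
\item[(T1)] For every $b<\kappa$, $|\psi|+|\nabla\psi|\leq Ce^{-b|(x,y)|}$ almost everywhere. The elements of $\operatorname{Ran}P$ also decay exponentially \cite{Ag,HHS}.
\item[(T2)] An $H^1_\loc(\R^3)$ solution of $(-\Delta+v)\xi=\varepsilon\xi$ vanishing on a set of positive measure is zero \cite{JK,FG}.
\item[(T3)] A locally bounded solution lies in $W^{2,3/2}_\loc\subset W^{1,3}_\loc$. Its norm on a unit ball is controlled by its supremum on the double ball, uniformly in the centre.
\item[(T4)] Let $(s,\alpha,z)$ be cylindrical coordinates, $v=v(s,z)$, and let the solution be $\xi(s,z)\cos m\alpha$. Then $\xi$ solves a planar equation in $\{s>0\}$, for which the exponent $3/2$ is subcritical. So $\xi\in W^{2,3/2}_\loc\subset W^{1,6}_\loc$ is continuous. These estimates, the local $L^2$--$L^\infty$ bound and Harnack's inequality are uniform on discs of fixed radius in $\{s\geq1\}$ \cite{GT,Si}.
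\end{itemize}

\subsection{Symbol estimates.}

\begin{proposition}\label{p:symb}
Assume {\rm(A)}. There are real functions $a\in C^\infty(\mathbb S^2)$ and $F\in a(x/r)+\cS^{-1}$ such that $F-f/w$ and its gradient are $O(e^{-cr})$, and
\begin{equation}\label{eq:rhoF}
\rho=w^2(F^2+F_1),\qquad |F_1|+r|\nabla F_1|\leq Cr^{-4}.
\end{equation}
Moreover $F_1=\|U^\perp\|^2+O(e^{-cr})$, where, with $P^\perp=1-P$ and $\mathbf D=\sum y_j-\sum Z_\ell R_\ell$,
\begin{equation}\label{eq:perp}
U^\perp=-2r^{-4}A^{-2}P^\perp(\nabla a\cdot\mathbf D)\Phi+O\bigl(r^{-2}|F|+r^{-5}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: removal of the collisions.} Take a smooth $\tau$ with $0\leq\tau\leq1$, $\tau=1$ on $[0,1/8]$ and $\tau=0$ on $[1/4,\infty)$. Set $U=w^{-1}\tau(|y|/r)u$ and $U^\perp=P^\perp U$. Then
\begin{equation}\label{eq:U}
(A+T+B)U=G,
\end{equation}
where $G=w^{-1}[-\Delta_x-\Delta_y,\tau(|y|/r)]u$ and
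\begin{align*}
T&=-\partial_r^2+2(\kappa-\nu/r)\partial_r-r^{-2}\bigl(\Delta_\omega+\nu(\nu-1)\bigr),\\
B&=V+\textstyle\sum Z_\ell/r+\tau\bigl(|y|/(2r)\bigr)\bigl(W-(N-1)/r\bigr).
\end{align*}
For $|y|<r/2$ and large $r$, all $x$-derivatives of the total potential are bounded. Hence, for $|y|<r/3$, every $\partial_x^\alpha\psi$ inherits the decay (T1) in local $H^2$ norms. So $U$ is smooth with values in the domain of $K$, and $w\,\partial^\alpha U$ decays exponentially. Where $\tau(|y|/r)\neq1$ we have $|(x,y)|\geq r\sqrt{65}/8$. Taking $b$ close to $\kappa$, we see that $G$ and all its derivatives are $O(e^{-cr})$. So are $\rho/w^2-\|U\|^2$, $PU-(f/w)\Phi$ and their gradients.

Taylor's formula in $y/r$ and the decay of $\operatorname{Ran}P$ give
\begin{equation}\label{eq:B}
B\in\cS^{-1},\qquad BP,\,PB\in\cS^{-2},\qquad B\Phi-r^{-3}(x\cdot\mathbf D)\Phi\in\cS^{-3}.
\end{equation}
Thus, for large $r$, $A+B\geq-Cr^{-2}$ and $P^\perp(A+B)P^\perp\geq cP^\perp$.

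\emph{Step 2: comparison.} Let $Y$ be smooth with $wY\to0$ at infinity.
\begin{itemize}
\item[(a)] If $(A+T+B)Y=O(r^{-2})$, then $Y$ is bounded.
\item[(b)] If $PY=0$ and $P^\perp(A+T+B)Y=O(r^{-m}+r^{-2}\|Y\|)$, then $Y=O(r^{-m})$.
\end{itemize}
Indeed, Kato's inequality gives $(T-Cr^{-2})\|Y\|\leq Cr^{-2}$ in case (a), and $(T+c/2)\|Y\|\leq Cr^{-m}$ in case (b). Large multiples of $1-r^{-1/2}$ and of $r^{-m}$ are the respective supersolutions. The maximum principle applies because $wTw^{-1}=-\Delta+\kappa^2-Q/r$.

\emph{Step 3: derivatives.} Let $L^\alpha$ be a product of $|\alpha|$ rotation fields in $x$. It commutes with $A+T$. We claim that, for all $j$ and $\alpha$,
\begin{equation}\label{eq:ind}
\partial_r^jL^\alpha U^\perp=O(r^{-2-j}),\qquad
\partial_r^jL^\alpha PU=\begin{cases}O(1),&j=0,\\O(r^{-1-j}),&j\geq1.\end{cases}
\end{equation}
For $j=0$ we use induction on $|\alpha|$. By \eqref{eq:B} and the lower order bounds, $[L^\alpha,B]U=O(r^{-2})$. So (a) applies to $L^\alpha U$, and then (b) applies to $L^\alpha U^\perp$ with $m=2$.

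Assume \eqref{eq:ind} up to order $j$. The $P$ component of \eqref{eq:U} is a first order ordinary differential equation for $\partial_rPU$. Since $w\,\partial_rPU\to0$, it gives
\[
\partial_rPU(r\omega)=\int_0^\infty e^{-2\kappa t}(1+t/r)^{2\nu}G_1\bigl((r+t)\omega\bigr)\,dt,
\]
with $G_1=r^{-2}(\Delta_\omega+\nu(\nu-1))PU-PBU+PG$. As $\partial_r^iL^\alpha G_1=O(r^{-2-i})$ for $i\leq j$, the bound on $PU$ follows at order $j+1$. Next apply $\partial_r^{j+1}L^\alpha$ to the $P^\perp$ component. The derivative of $BPU$ is $O(r^{-3-j})$. By induction on $|\alpha|$, so is every commutator term, except for a multiple of $r^{-2}\partial_r^{j+1}L^\alpha U^\perp$. So (b) completes the induction.

Thus $U^\perp\in\cS^{-2}$ and $\partial_rPU\in\cS^{-2}$. Put $F=\operatorname{Re}\langle\Phi,U\rangle$. The function $PU-F\Phi\in\cS^0$ is exponentially small, and by interpolation so are its derivatives. This proves everything but \eqref{eq:perp}.

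\emph{Step 4: the valley.} The operator $M=A^{-1}P^\perp(T+B)$ maps $\cS^m$ to $\cS^{m-1}$. Put $X=-A^{-1}P^\perp B\Phi\in\cS^{-2}$. Up to exponentially small terms, \eqref{eq:U} gives $U^\perp=FX-MU^\perp$. Hence
\[
U^\perp\in(1-M+M^2)(FX)+\cS^{-5}.
\]
Also $TF\in F\cS^{-2}+\cS^{-4}$, by \eqref{eq:U} and \eqref{eq:B}. For $X'\in\cS^{-m}$ with $PX'=0$, Leibniz's rule therefore yields
\[
M(FX')\in-2A^{-1}\nabla F\cdot\nabla X'+F\cS^{-m-1}+\cS^{-m-4}.
\]
Using this with $m=2$ and $m=3$, we get $U^\perp\in2A^{-1}\nabla F\cdot\nabla X+F\cS^{-2}+\cS^{-5}$. Finally $\nabla F\in r^{-1}\nabla a+\cS^{-2}$, where the spherical gradient $\nabla a$ is orthogonal to $x$. So \eqref{eq:perp} follows from \eqref{eq:B}.
\end{proof}

\section{Kohn--Sham orbitals near a nodal plane.}\label{s:KS}

\subsection{Framework.}

Put $g=w/r$. In this section $\rho\geq0$ is any bounded, continuous, $\cG$-invariant function of integral $N\in\{3,4\}$ which, for large $r$, is positive, locally Lipschitz and satisfies:
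\begin{itemize}
\item[(D1)] for $|z|\geq1/2$, $\rho=g^2z^2b$ with $b\asymp1$, $|\nabla b|\leq C/r$ and $|\partial_rb|\leq C/r^2$;
\item[(D2)] on each slab $|z|\leq C$, $\rho=g^2(b_0z^2+o(1))$ with a constant $b_0>0$;
\item[(D3)] on the plane $z=0$, $\rho\asymp r^{-6}g^2$.
\end{itemize}

\begin{proposition}\label{p:KS}
Such a function is not Kohn--Sham representable.
\end{proposition}

Suppose that it is represented by $v$ and $\gamma$. For $R\in\cG$, replacing $v$ by $v\circ R$ changes neither the minimal energy nor the energy of $\gamma$. So $\gamma$ is also a minimizer for the average of $v$ over $\cG$, and we may assume that $v$ is invariant. By averaging $\gamma$, we may assume that it is invariant and real.

Let $\varepsilon_1\leq\mu$ be the first two min-max values of $h=-\Delta+v$. The minimal energy is $2\varepsilon_1+(N-2)\mu$. By (T2), $\ker(h-\varepsilon_1)$ has dimension at most one. Since $N>2$, it follows that $\delta:=\mu-\varepsilon_1>0$ and
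\[
\gamma=|\varphi_1\rangle\langle\varphi_1|+\gamma',\qquad h\varphi_1=\varepsilon_1\varphi_1,\quad \varphi_1>0,\quad \operatorname{Ran}\gamma'\subset\ker(h-\mu).
\]
We add a constant to $v$ so that $\mu=-\kappa^2$. Let $\cR$ be the space of finite real linear combinations of real eigenfunctions of $\gamma'$ with non-zero eigenvalues. It is a sum of finite-dimensional $\cG$-invariant spaces. Each $\xi\in\cR$ satisfies $|\xi|\leq C\sqrt\rho$.

Write $\rho=\sum_{j\geq1}\varphi_j^2$ with $\varphi_j\in\cR$ for $j\geq2$, and let $\varepsilon_j$ be the eigenvalue of $\varphi_j$. Set $n=(\varphi_j/\sqrt\rho)_j$, so that $|n|=1$. If $h\xi=\varepsilon\xi$ and $q=\xi/\sqrt\rho$ is bounded, then, weakly for large $r$,
\begin{equation}\label{eq:sup}
-\dv(\rho\nabla q)=\rho\bigl(|\nabla n|^2+\delta n_1^2+\varepsilon-\mu\bigr)q .
\end{equation}
To see this, multiply $\dv\bigl(\rho(n_j\nabla q-q\nabla n_j)\bigr)=(\varepsilon_j-\varepsilon)\rho n_jq$ by $n_j$ and sum over $j$.

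\subsection{Heuristic.}

If $\cR$ consisted of odd functions, we would have $\varphi_1^2=\rho$ on the plane. Then $\varphi_1$ would decay there at the rate $\kappa$ instead of $\sqrt{\kappa^2+\delta}$. This requires an attractive trough along the plane. The valley has width $r^{-3}$, so the trough should have depth of order $r^3$, which Lieb's class forbids. Most of the work consists in showing that an even orbital at the Fermi level cannot take over from $\varphi_1$.

\subsection{A barrier.}

Let $\Delta_2$ and $\dv_2$ refer to the variables $(s,z)$. Set $t=z/r$ and $\Omega=\{s>0,\ r>r_1,\ 1<z<r/2\}$, with $r_1$ large. Consider operators
\begin{equation}\label{eq:L}
\cL=\Delta_2-2\kappa\partial_r+\beta\cdot\nabla-\frac2{z^2}-\frac{C_0}{rz},\qquad|\beta|\leq\frac{C_0}r .
\end{equation}

\begin{lemma}\label{l:bar}
If $Y\in H^1_\loc(\Omega)$ is continuous and positive on $\overline\Omega$ and $\cL Y\leq0$, then $Y(s,3)\geq cs^{-5/2}$ for large $s$.
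\end{lemma}

\begin{proof}
After increasing $r_1$, the function $Y_0=r^{-9/2}(z-1)^{9/4}(r/2-z)^2$ satisfies $\cL Y_0\geq0$ (Appendix~\ref{a:bar}). It vanishes on the two unbounded sides of $\Omega$ and tends to $0$ at infinity. On the remaining arc, $Y\geq cY_0$. The weak maximum principle gives $Y\geq cY_0$ on $\Omega$.
\end{proof}

\subsection{Reduction to three orbitals.}

\begin{lemma}\label{l:pos}
If $\xi(s,z)\cos m\alpha\in\cR$, $m\geq0$, and $\xi\geq0$ for large $r$, then $\xi=0$.
\end{lemma}

\begin{proof}
Otherwise $\xi>0$ for large $r$ and $s>0$, by (T2) and (T4). By \eqref{eq:sup}, $q=\xi/\sqrt\rho$ satisfies $\dv_2(s\rho\nabla q)\leq m^2\rho q/s$. Hence $\cL(tq)\leq0$ for an operator of the form \eqref{eq:L} (Appendix~\ref{a:change}). Lemma~\ref{l:bar} gives $\xi(s,3)\geq cs^{-3/2}g(s)$. By Harnack's inequality the same holds for $\xi(s,0)$, which contradicts (D3).
\end{proof}

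\begin{lemma}\label{l:three}
We can write $\rho=\varphi_1^2+\varphi_2^2+\varphi_3^2$ with axially symmetric, possibly zero, functions $\varphi_2,\varphi_3\in\cR$. Here $\varphi_2$ is odd in $z$ and non-negative for $z>0$. The function $\varphi_3$ is even, and $(s-s_0)\varphi_3(s,0)\geq0$ for some $s_0$ and all $s>0$.
\end{lemma}

\begin{proof}
Let $\xi\in\cR\setminus\{0\}$ be odd under a reflection of $\cG$. Odd functions are orthogonal to $\varphi_1$, so $h\geq\mu$ on them. Take the positive and negative parts of $\xi$ on one side of the mirror and extend them oddly. They minimize the form of $h-\mu$ among odd functions, so they solve the equation. By (T2), $\xi$ has a strict constant sign almost everywhere on each side. In particular, such functions span a space of dimension at most one.

If $\cR$ were not axially symmetric, it would contain some $\xi(s,z)\cos m\alpha\neq0$ with $m\geq1$. This function is odd under $\alpha\mapsto\pi/m-\alpha$. So $\xi$ has a constant sign, contrary to Lemma~\ref{l:pos}.

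Now let $\xi\in\cR\setminus\{0\}$ be even in $z$. It has at most two nodal domains in the half-plane $\{s>0\}$, by Courant's argument. Indeed, if there were three, some combination of the restrictions of $\xi$ to two of them would be orthogonal to $\varphi_1$. It would then be an eigenfunction vanishing on the third. (The restrictions lie in $H^1(\R^3)$, since the axis has zero capacity.) By Lemma~\ref{l:pos}, both $\{\xi>0\}$ and $\{\xi<0\}$ are unbounded. Each is thus connected and, being symmetric, meets the line $z=0$.

The signs of $\xi$ cannot alternate at three points $s_1<s_2<s_3$ of this line. If they did, join $(s_1,0)$ to $(s_3,0)$ within their nodal domain, and replace $z$ by $|z|$ along the path. This path and its mirror image form a closed curve winding once around $(s_2,0)$. The other nodal domain would then be bounded.

So, on the line, either all negative values precede all positive ones, or the reverse holds. In a finite-dimensional space of even elements of $\cR$, these two conditions are open, exclusive, and exchanged by $\xi\mapsto-\xi$. That space minus the origin is therefore disconnected, and its dimension is at most one.
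\end{proof}

\subsection{The potential at infinity.}

Write $v=v_1+v_2$ with $\cG$-invariant $v_1\in L^{3/2}$ and $v_2\in L^\infty$.

\begin{lemma}\label{l:lim}
We have $\varphi_2\geq c\sqrt\rho$ for $z\geq1$ and large $r$. Moreover $v_2(x_k+\cdot)\to0$ weakly-$*$ in $L^\infty$ whenever $|x_k|\to\infty$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Let $x_k/|x_k|\to\omega$ and $v_2(x_k+\cdot)\to v_\infty$ weakly-$*$. Note that $v_1(x_k+\cdot)\to0$ in $L^{3/2}_\loc$. By (T3), locally bounded multiples of the $\varphi_j(x_k+\cdot)$ converge to $C^1$ solutions $\phi_j$ of $(-\Delta+v_\infty)\phi_j=\varepsilon_j\phi_j$.

Suppose first that the third coordinate $z_k$ of $x_k$ is bounded. We may take $z_k=0$. Divide by $g(|x_k|)$. The convergence is locally uniform by (T4), and $\sum\phi_j^2=b_0z^2e^{-2\kappa\omega\cdot x}$ by (D2). The even functions $\phi_1,\phi_3$ vanish on the plane together with their gradients. Their products with $1_{z>0}$ are again solutions, so $\phi_1=\phi_3=0$ by (T2). Thus $\phi_2=\sqrt{b_0}\,ze^{-\kappa\omega\cdot x}$ and $v_\infty=0$.

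It follows that $n_2\to1$ at infinity on $\{z=1\}$. By \eqref{eq:sup}, $-\dv(\rho\nabla n_2)\geq0$ for $z>0$ and large $r$. The weak Harnack inequality gives $n_2\geq c$ on the boundary of $\{z>1,\ r>r_1\}$. Test the differential inequality there with $(c-n_2)_+\zeta^2$, where $\zeta$ is a cut-off tending to $1$. As $\rho$ is integrable, we obtain $n_2\geq c$ in that region.

Suppose now that $z_k\to+\infty$; the case $z_k\to-\infty$ is symmetric. Divide by $\sqrt{\rho(x_k)}$. By (D1), $\sum\phi_j^2=e^{-2\kappa\omega\cdot x}$. Also $\phi_2\geq ce^{-\kappa\omega\cdot x}$, so $\nabla\log\phi_2$ is bounded. The bounded function $q=\phi_1/\phi_2\geq0$ solves
\[
\Delta q+2\nabla\log\phi_2\cdot\nabla q=\delta q\quad\text{on }\R^3 .
\]
For small $c'$, $\cosh(c'|x|)$ is a supersolution. Comparison with its small multiples gives $q=0$. Then the bounded function $\theta=\arctan(\phi_3/\phi_2)$ solves $\Delta\theta-2\kappa\omega\cdot\nabla\theta=0$. Its Fourier transform is supported at the origin, so it is constant. Hence $\phi_2$ is a multiple of $e^{-\kappa\omega\cdot x}$, and again $v_\infty=0$.
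\end{proof}

\begin{lemma}\label{l:small}
We have $\varphi_3\neq0$, and $n_1+|\nabla n_1|\leq Ce^{-cr}$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $L>0$. By Lemma~\ref{l:lim} and Rellich's theorem, $h\geq-\eta$ on functions supported in any sufficiently distant ball of radius $L$. The IMS localization formula, with $L$ large, gives $h\geq-2\eta$ outside a large ball. By Agmon's estimate \cite{Ag}, $e^{b'r}\varphi_1\in L^2$ for all $b'<\sqrt{\kappa^2+\delta}$. By (T4), $\varphi_1\leq Ce^{-(\kappa+c)r}$ for $s\geq2$. Since $\varphi_2=0$ on the plane, the lower bound in (D3) forces $\varphi_3\neq0$.

On discs of radius $1/2$ centred in $\Omega$, $n_1$ is exponentially small, $\nabla\log(s\rho)$ is bounded, and $|\nabla n|^2$ is bounded in $L^3$ by (T4). The interior $W^{2,3}$ estimate for \eqref{eq:sup} bounds $\nabla n_1$.
\end{proof}

\subsection{The stream function.}

\begin{proof}[Proof of Proposition~\ref{p:KS}]
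\emph{Step 1: positivity.} The field $J=\varphi_2\nabla\varphi_3-\varphi_3\nabla\varphi_2$ satisfies $\dv_2(sJ)=0$. So there is $\Psi\in W^{2,3/2}_\loc(\{s>0\})$ with
\[
\partial_s\Psi=sJ_z,\qquad\partial_z\Psi=-sJ_s .
\]
By (T3), the $L^3$ norms of $J$ on unit balls of $\R^3$ are bounded and decay exponentially. On a square of side $\epsilon\leq1$ at distance $\epsilon$ from the axis, Morrey's inequality bounds the oscillation of $\Psi$ by $C\epsilon$ times this norm. Hence $\Psi$ extends continuously to the axis. It is constant there, because H\"older's inequality gives $\epsilon^{-1}\int_\epsilon^{2\epsilon}\!\int_I|\partial_z\Psi|\,dz\,ds=O(\epsilon^{1/3})$ for bounded intervals $I$. We take this constant to be $0$. Summing oscillations along circles centred at the origin, we get $\Psi\to0$ at infinity.

In the sense of traces, $\partial_s\Psi=-s\varphi_3\partial_z\varphi_2$ and $\partial_z\varphi_2\geq0$ on $z=0$. By Lemma~\ref{l:three}, $\Psi(s,0)$ first increases and then decreases, so it is non-negative. By (T4), (D2) and (D3),
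\begin{equation}\label{eq:Psi0}
\Psi(s,0)=O\bigl(s^{-2}g(s)^2\bigr),\qquad\Psi(s,3)=O\bigl(sg(s)^2\bigr).
\end{equation}
In the quadrant $s,z>0$ we have $\varphi_2>0$ and $J=\tilde\rho\,\nabla\theta$, where
\[
\tilde\rho=\varphi_2^2+\varphi_3^2,\qquad\theta=\arctan(\varphi_3/\varphi_2).
\]
Hence $\dv_2\bigl((s\tilde\rho)^{-1}\nabla\Psi\bigr)=0$. By the maximum principle, either $\Psi>0$ or $\Psi\equiv0$ in the quadrant. In the second case $\varphi_3$ is a multiple of $\varphi_2$ for $z>0$, hence everywhere by (T2). This is impossible, since $\varphi_3\neq0$ is even. So $\Psi>0$.

\emph{Step 2: a lower bound.} By Lemma~\ref{l:small}, $\tilde\rho=\rho(1-n_1^2)$ satisfies (D1) on $\Omega$. Thus $Y=\Psi/(tw^2)$ satisfies $\cL Y\leq0$ (Appendix~\ref{a:change}). By Lemma~\ref{l:bar} and \eqref{eq:Psi0}, the function
\[
\Lambda(s)=\frac{\max_{0\leq z\leq3}|\varphi_3(s,z)|}{g(s)}+\frac{\Psi(s,3)}{sg(s)^2}
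\]
satisfies $cs^{-5/2}\leq\Lambda(s)\leq C$. There are $s_k\to\infty$ such that $\Lambda\leq2\Lambda_k$ on $[s_k-1,s_k+1]$, where $\Lambda_k=\Lambda(s_k)$. Indeed, start at a large $s$ and, as long as possible, move by at most $1$ to a point where $\Lambda$ doubles. This stops after $O(\log s)$ moves.

\emph{Step 3: the contradiction.} Put
\[
\chi_k(s,z)=\frac{\varphi_3(s_k+s,z)}{g(s_k)\Lambda_k},\qquad
\Psi_k(s,z)=\frac{\Psi(s_k+s,z)}{s_kg(s_k)^2\Lambda_k}.
\]
The $\chi_k$ are uniformly bounded on the box $(-1,1)\times(-3,3)$. On $z=0$, both $\chi_k$ and $\Psi_k$ are $O(s_k^{-1/2})$, by (D3) and \eqref{eq:Psi0}. By (T4) and Lemma~\ref{l:lim}, a subsequence of $\chi_k$ converges in $W^{1,4}_\loc$ of the box to a solution of $\Delta_2\chi=\kappa^2\chi$. This solution is even and vanishes on $z=0$, so it is zero.

Consequently $\nabla\Psi_k\to0$ in $L^4_\loc$ of the box, and $\Psi_k(0,2)\to0$. Since $\Psi_k>0$, Harnack's inequality and interior estimates show that $\Psi_k$ and $\nabla\Psi_k$ tend to $0$ locally uniformly in $\{z>1\}$. Now $|\nabla\theta|=|\nabla\Psi|/(s\tilde\rho)$, and $\theta(s_k,2)=o(\Lambda_k)$ because $\chi_k(0,2)\to0$. So $\theta(s_k,z)=o(\Lambda_k)$ uniformly for $2\leq z\leq3$. As $|\varphi_3|\leq\sqrt\rho\,|\theta|$, we obtain
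\[
\max_{0\leq z\leq3}|\chi_k(0,z)|+\Psi_k(0,3)\to0 .
\]
But the left hand side equals $1$.
\end{proof}

\section{The helium dimer.}\label{s:He}

We now take the nuclei of Theorem~\ref{th:He}, so that $Q=1$. In this section constants do not depend on the large parameter $d$.

\subsection{The molecule and its cation.}

Let $e_n$ be the lowest energy of $n$ electrons and one nucleus of charge $2$, without statistics for $n\leq3$ and with Fermi statistics for $n=4$. By Appendix~\ref{a:en},
\begin{equation}\label{eq:en}
e_1=-1,\qquad-\tfrac{54}{35}\leq e_2\leq-\tfrac{729}{512},\qquad e_3\geq-\tfrac{251}{140},\qquad e_4\geq-\tfrac52 .
\end{equation}
We use the dissociation theorem \cite{MS}, which also follows from IMS localization. As $d\to\infty$, the spectrum below the lowest threshold of the separated atoms converges, with multiplicities, to the sums of atomic eigenvalues. The eigenfunctions differ by $o(1)$ in $H^1$ from combinations of translated atomic products.

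Since $2e_2<\min(e_1+e_3,e_4)$, the ground state $\psi$ of $H_4$ is non-degenerate, $E\to2e_2$, and $\psi$ approaches the antisymmetrized product of two helium ground states. So $\psi$ is a singlet, is $\cG$-invariant, and can be taken real.

Let $K_0$ be $H_3$ on $L^2(\R^9)$, without spin or statistics. It has six wells $Y_J$, indexed by the non-empty proper subsets $J\subset\{1,2,3\}$: at $Y_J$, the electrons in $J$ sit at $R_+$ and the others at $R_-$. Exactly six eigenvalues tend to $E_*=e_1+e_2<-2$, and they are uniformly separated from the rest of the spectrum. Let $\Pi$ be their spectral projection and $\kappa_*^2=e_1-e_2=-2-E_*$.

Given a small $\eta>0$, there are $L$ and $M$ such that, for large $d$,
\begin{equation}\label{eq:K'}
K':=K_0+M1_L\geq-2-\eta,
\end{equation}
where $1_L$ is the indicator of the union of the balls of radius $L$ around the wells. Indeed, localize each electron near $R_+$, near $R_-$, or far from both, on the scale $d$. Up to $o(1)$, three electrons at one nucleus have energy at least $e_3>-2$. If one is far, the energy is at least $\min(2e_1,e_2)=-2$. In the remaining cases we get the Hamiltonian $K_\infty$ of He and He$^+$ without interaction, whose essential spectrum starts at $-2$. This proves \eqref{eq:K'}. If $\varrho(y)$ is the distance to the set of wells, Agmon's estimate now gives
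\begin{equation}\label{eq:wells}
\|e^{c\varrho}\phi\|_{H^1}\leq C\|\phi\|\qquad(\phi\in\operatorname{Ran}\Pi).
\end{equation}

\begin{lemma}\label{l:odd}
For large $d$, the ground level of the fermionic operator $H_3$ is a single spin doublet, odd under $\sigma$, and $\Sigma\to E_*$.
\end{lemma}

\begin{proof}
Join two wells if they differ by the position of one electron. This gives the hexagon $\{1\},\{1,2\},\{2\},\{2,3\},\{3\},\{1,3\}$, on which $\sigma$ is the antipodal map. The eigenvectors of its adjacency matrix with eigenvalues $\pm2$ are permutation symmetric, and give no fermionic state. The eigenspaces for $+1$ and $-1$ each carry the two-dimensional representation of the permutation group, and each gives one spin doublet. The first is odd under $\sigma$ and the second is even. Let $\lambda=E_*+o(1)$ be the energy of the even doublet. We must show that the odd one is lower.

Consider the Birman--Schwinger operator $\mathcal B=M1_L(K'-\lambda)^{-1}1_L$ as a $6\times6$ matrix of operators. Its largest eigenvalue in the symmetry sector of the even doublet is $1$. It suffices to show that, in the sector of the odd doublet, it exceeds $1$.

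The diagonal blocks are equivalent by symmetry. They converge in norm to the corresponding operator for $K_\infty$, which is compact and positivity improving. So their largest eigenvalue $\beta_0$ is simple and uniformly isolated, with positive normalized eigenvectors $\xi_J$. Put $\kappa_-^2=\kappa_*^2-2\eta$. By \eqref{eq:K'} and conjugation with exponential weights, the block $(J,J')$ is $O(e^{-\kappa_-|Y_J-Y_{J'}|})$. This distance is $2d$ for neighbours and at least $2\sqrt2\,d$ otherwise. By first order perturbation theory, the largest eigenvalues in the odd and even sectors are respectively
\begin{equation}\label{eq:split}
\beta_0\pm\beta_1+O\bigl(e^{-2\sqrt2\kappa_-d}\bigr),\qquad\beta_1=\langle\xi_{\{1\}},\mathcal B\,\xi_{\{1,2\}}\rangle .
\end{equation}

To bound $\beta_1$ from below, let $\Gamma=(K'-\lambda)^{-1}\xi_{\{1,2\}}>0$. We have $\Gamma\geq e^{-(K'-\lambda)}\Gamma$. By the Feynman--Kac formula and Jensen's inequality, the kernel of $e^{-K'}$ has a positive lower bound at bounded distances, uniformly in $d$. So lower bounds on $\Gamma$ propagate over bounded distances. In particular $\Gamma\geq c$ on any fixed neighbourhood of $Y_{\{1,2\}}$.

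For a large fixed $\ell>L$, consider the region where $|y_1-R_+|<\ell$, $|y_3-R_-|<\ell$, and $y_2$ lies in the cylinder $s<\ell$, $|z|<d-2\ell$. There the potential of $K'$ is at most $-2/|y_1-R_+|-2/|y_3-R_-|+3/\ell$. Multiply the hydrogenic Dirichlet ground states of the two balls, the Dirichlet ground state of the disc, and
\[
e^{-2\kappa_+d}\sinh\bigl(\kappa_+(z+d-2\ell)\bigr),\qquad\kappa_+^2=\kappa_*^2+\eta .
\]
For large $\ell$ the product is a bounded subsolution for $K'-\lambda$. It vanishes on the boundary, except at the end near $Y_{\{1,2\}}$. By the maximum principle $\Gamma$ dominates a fixed multiple of it. So $\Gamma\geq ce^{-2\kappa_+d}$ near $Y_{\{1\}}$, and $\beta_1\geq ce^{-2\kappa_+d}$. For small $\eta$ we have $\kappa_+<\sqrt2\kappa_-$, and \eqref{eq:split} concludes the proof.
\end{proof}

Thus $\kappa\to\kappa_*>0$. The range of $P$ contains exactly one line invariant under spin rotations, spanned by a real unit vector $\Phi$. Since $u(x)$ is real and invariant too, (A) holds. As $\psi$ is even and $\Phi$ is odd, $f$ is odd in $z$.

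\subsection{The amplitude.}

Set $r_\pm=|x-R_\pm|$ and $\bar r=\min(r_+,r_-)$.

\begin{lemma}\label{l:up}
We have $\|u(x)\|\leq C(1+\bar r)^{\nu-1}e^{-\kappa\bar r}$ on $\R^3$.
\end{lemma}

\begin{proof}
Comparing $y$ with the nearest well, and using also $W\geq0$, we get
\[
V+W\geq-1/\bar r-q,\qquad q=3\min(\varrho,\bar r)/\bar r^2 .
\]
Here $\|q\|\leq3/\bar r$, and $\|q\Pi\|\leq C/\bar r^2$ by \eqref{eq:wells}. Since $A\geq c(1-\Pi)$, Kato's inequality gives
\[
\bigl(-\Delta+\kappa^2-1/\bar r-C/\bar r^2\bigr)\|u\|\leq0
\]
for $\bar r$ larger than a fixed constant. The function $w_1=(1-r^{-1/2})w$ satisfies $(-\Delta+\kappa^2-1/r)w_1\geq cr^{-3/2}w_1$ for large $r$. If $r_+\leq r_-$, then $(r_+^{-1}-r_-^{-1})w_1(r_-)\leq Cr_+^{-2}w_1(r_+)$, and symmetrically. So $w_1(r_+)+w_1(r_-)$ is a supersolution for large $\bar r$. Finally $\|u(x)\|\leq C\|\psi\|_{H^2}\leq C$ everywhere, and the maximum principle applies.
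\end{proof}

\begin{proposition}\label{p:amp}
For large $d$, $|a(\omega)|\geq c|\omega_z|$ on $\mathbb S^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: an integral formula.} Take a smooth $\Theta:\R\to[0,1]$ with $\Theta(t)+\Theta(-t)=1$ and $\Theta=1$ on $[1,\infty)$. Put $\Phi_\pm=\Theta(\mp\sum_j(y_j)_z)\Phi$. Then $\Phi=\Phi_++\Phi_-$, and $\Phi_\pm$ is concentrated near the wells with only one electron at $R_\pm$. We have
\begin{equation}\label{eq:Phi}
\|A\Phi_\pm\|\leq Ce^{-cd},\qquad\|(V+W+1/r_\pm)\Phi_\pm\|\leq C\bar r^{-2}.
\end{equation}
Both bounds follow from \eqref{eq:wells}. For the second, use also Hardy's inequality and
\[
\bigl||x-y_j|^{-1}-|x-R|^{-1}\bigr|\leq|x-R|^{-2}\bigl(|y_j-R|+|y_j-R|^2|x-y_j|^{-1}\bigr).
\]

Since $a$ is odd, we fix $\omega$ with $\omega_z\geq0$. For $R\in\R^3$, put
\[
\xi_R=|x-R|+\omega\cdot(x-R),\qquad m_R=e^{\kappa\omega\cdot x}(1+\xi_R)^{-\nu}.
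\]
By Appendix~\ref{a:m},
\begin{equation}\label{eq:m}
\bigl(-\Delta+\kappa^2-|x-R|^{-1}\bigr)m_R=\frac{k(\xi_R)}{|x-R|}\,m_R,\qquad|k^{(j)}(\xi)|\leq C_j(1+\xi)^{-1-j}.
\end{equation}
Let $\zeta$ be a rescaled cut-off, equal to $1$ for $r\leq d^3$ and to $0$ for $r\geq2d^3$. Set
\[
\Xi=\zeta\,(m_{R_+}\Phi_++m_{R_-}\Phi_-)+(1-\zeta)\,m_0\Phi .
\]
By Green's formula, the integral of $\langle\cD\Xi,u\rangle$ over a large ball is the integral of $m_0\partial_rf-f\partial_rm_0$ over its boundary. For fixed $d$, Proposition~\ref{p:symb} and Laplace's method give
\begin{equation}\label{eq:amp}
a(\omega)=-\frac{2^\nu}{4\pi}\int_{\R^3}\langle\cD\Xi,u\rangle\,dx .
\end{equation}
The same formula holds for a single helium atom, with $\Xi=m_0\Phi$. Its amplitude is a constant $a_{\rm He}$. The lower bound $\sqrt\rho\geq cw$ for the helium ground state \cite{AHHM} (see also \cite{Go}) shows that $a_{\rm He}\neq0$.

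Splitting \eqref{eq:amp} over the half-spaces $\pm z>0$, we write
\[
a=e^{\kappa d\omega_z}a_++e^{-\kappa d\omega_z}a_- .
\]

\emph{Step 2: domination.} In the half-space $\pm z>0$ we have $\bar r=r_\pm$. There put $\eta=\bar r-\omega\cdot(x-R_\pm)\geq0$. Let $p_+=1$ and $p_-=1+2d\omega_z$. For $R\in\{R_+,R_-\}$, the identity $\xi_R=|x-R|+\bar r-\eta+\omega\cdot(R_\pm-R)$ gives
\begin{equation}\label{eq:xi}
1+\xi_R\geq\frac{1+\bar r+|x-R|}{p_\pm(1+\eta)} .
\end{equation}
For $r\geq d^3$ and $R\in\{R_+,R_-,0\}$, we have $1+\xi_R\geq\bar r/(1+\eta)$ and $|\xi_R-\xi_0|\leq2d$. In that region $m_R-m_0$ and its gradient are therefore bounded by $Ce^{\kappa\omega\cdot x}d\,((1+\eta)/\bar r)^{\nu+1}$, and $\|(V+W+1/r)\Phi\|\leq Cd\bar r^{-2}$. Together with \eqref{eq:Phi}, \eqref{eq:m} and Lemma~\ref{l:up}, this bounds the integrand of $a_\pm$ by
\begin{equation}\label{eq:dom}
Cp_\pm^{\nu+1}\,\frac{e^{-\kappa\eta/2}}{1+\bar r}\Bigl(\bar r^{-2}+e^{-cd}1_{\bar r\leq3d^3}+d\,\bar r^{-2}1_{\bar r\geq d^3/2}\Bigr).
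\end{equation}
The integral of $e^{-c\eta}$ over $\{\bar r=t\}$ is at most $C\min(t,t^2)$. So the region $\bar r>T$ contributes at most $Cp_\pm^{\nu+1}(1/T+o(1))$ to $a_\pm$.

\emph{Step 3: the limit.} Fix $T$ and consider the ball $r_+\leq T$. The term containing $m_{R_-}$ tends to $0$, by \eqref{eq:xi}. Up to $o(1)$, $u$ is there the function $u$ of a helium atom at $R_+$, antisymmetrized with a helium ground state at $R_-$. Likewise, for a suitable sign of $\Phi$, $\Phi_+$ is $2^{-1/2}$ times the vector $\Phi$ of that atom, antisymmetrized with the same state. So the term containing $m_{R_+}$ tends to $2^{-1/2}$ times the part $r\leq T$ of \eqref{eq:amp} for the atom. Near $R_-$ the same argument applies with the opposite sign, since $\Phi$ is odd and $\psi$ is even. With $a_*=2^{-1/2}a_{\rm He}$, we obtain, uniformly for $\omega_z\geq0$,
\begin{equation}\label{eq:apm}
a_+=a_*+o(1),\qquad a_-=-a_*+o(p_-^{\nu+1}).
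\end{equation}
Thus $e^{-\kappa d\omega_z}a=a_*(1-e^{-2\kappa d\omega_z})+o(1)$. This proves the claim for $\omega_z\geq1/d$.

\emph{Step 4: the equator.} Let $0\leq\omega_z\leq1/d$, so that $p_\pm\leq3$. Let $\vartheta$ be the latitude and $\omega'=\partial_\vartheta\omega$. In the integrand of $a_\pm$, the derivative $\partial_\vartheta$ produces the factors $\omega'\cdot(x-R_\pm)$ and $\omega'\cdot(x-R)/(1+\xi_R)$. Since $\omega'\perp\omega$, the first is at most $\sqrt{2\bar r\eta}$ in modulus. The second is $O(1+\eta)$ by \eqref{eq:xi}. For $r\geq d^3$ it is even $O((1+\eta)^2\bar r^{-1/2})$, which takes care of the differences $m_R-m_0$. So the differentiated integrand is bounded by \eqref{eq:dom} times $C(1+\eta)^2(1+\bar r)^{1/2}$, and $\partial_\vartheta a_\pm=O(1)$. By \eqref{eq:apm},
\[
\partial_\vartheta a=2\kappa d\,\bigl(a_*\cosh(\kappa d\omega_z)+o(1)\bigr).
\]
Since $a$ vanishes on the equator, the claim follows.
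\end{proof}

\section{Proof of the main results.}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
The two limits follow from Proposition~\ref{p:symb}. Multiplication by the non-constant affine function $\nabla a(\omega_0)\cdot\mathbf D$ has no eigenvector. So $A^{-2}P^\perp(\nabla a\cdot\mathbf D)\Phi\neq0$ near $\omega_0$. By \eqref{eq:perp}, $F^2+\|U^\perp\|^2\asymp F^2+r^{-8}$ in a conic neighbourhood, which is \eqref{eq:valley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The even part of $F$ is exponentially small with its gradient, so we may take $F$ odd in \eqref{eq:rhoF}. Then $F=(z/r)\tilde F$ with $\tilde F\in a/\omega_z+\cS^{-1}$, and
\[
\rho=g^2\bigl(z^2\tilde F^2+r^2F_1\bigr).
\]
Since $|a/\omega_z|\geq c$, this gives (D1) and (D2). On the equator $\nabla a\neq0$, so \eqref{eq:valley} gives (D3) and the positivity of $\rho$ for large $r$. Proposition~\ref{p:KS} applies.
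\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:He}]
Section~\ref{s:He} shows that the ground state is non-degenerate and satisfies the assumptions of Theorem~\ref{th:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Suppose the contrary. Then $\rho=\varphi^2+\rho'$, where $\varphi$ is zero or a real eigenfunction, and $\rho'$ collects the orbitals with eigenvalue below $-\kappa^2$. By Agmon's estimate, $e^{2(\kappa+c)r}\rho'\in L^1$.

Let $\omega_0$ be the given zero of $a$. Choose $x_k$ with $F(x_k)=0$, $r_k=|x_k|\to\infty$ and $x_k/r_k\to\omega_0$. By \eqref{eq:rhoF} and (T3), the functions $\phi_k=\varphi(x_k+\cdot)/g(r_k)$ are bounded in $H^1_\loc$. A subsequence converges in $L^2_\loc$ to a solution of a Helmholtz equation, whose square is $(\nabla a(\omega_0)\cdot x)^2e^{-2\kappa\omega_0\cdot x}$. Being analytic, this limit changes sign in the unit ball.

Apply the $L^1$ Poincar\'e inequality on this ball to $\phi_k$ truncated at the levels $\pm r_k^{-4}$. With the Cauchy--Schwarz inequality, it shows that $\{|x|<1:|\phi_k|<r_k^{-4}\}$ has measure at least $cr_k^{-8}$. On this set $\rho'(x_k+\cdot)\geq cr_k^{-6}g(r_k)^2$, by \eqref{eq:valley}. This contradicts the decay of $\rho'$.
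\end{proof}

\section{Extensions.}\label{s:ext}

Spin and current density functional theories allow more general non-interacting systems. These must also reproduce the spin density and the paramagnetic current. Both vanish for the ground state of the dimer, which is a real singlet.

\begin{theorem}
Let $d\geq d_0$, and let $\tilde h=(-i\nabla+\mathbf A)^2+v+\mathbf B\cdot\boldsymbol\sigma$ on $L^2(\R^3;\C^2)$. Here $\boldsymbol\sigma$ denotes the Pauli matrices, the fields are real, and $v,|\mathbf A|^2,|\mathbf B|\in L^{3/2}+L^\infty$. No ground state ensemble of four non-interacting electrons with Hamiltonian $\tilde h$ has the density, the spin density and the paramagnetic current of the helium dimer. If $\mathbf A=0$, the condition on the current can be omitted.
\end{theorem}

\begin{proof}
By time reversal, the operator $\tilde h'$ with fields $(v,-\mathbf A,-\mathbf B)$ has the same four-particle ground state energy as $\tilde h$. An ensemble as in the statement has the same energy for $\tilde h$ and $\tilde h'$. It is thus a ground state for both, hence for their mean $-\Delta+v+|\mathbf A|^2$. This contradicts Theorem~\ref{th:He}.
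\end{proof}

\appendix
\section{Basic computations.}

\subsection{The barrier.}\label{a:bar}

Put $A_1=(z-1)^{-1}$ and $A_2=(r/2-z)^{-1}$. Then $A_1A_2\leq C(A_1+A_2)/r$, $|\nabla(r/2-z)|\geq1/2$, and $\partial_r\log Y_0=(9A_1-1)/(4r)$. Hence
\[
\frac{\cL Y_0}{Y_0}\geq\Bigl(\frac{45}{16}-2\Bigr)A_1^2+\frac12A_2^2+\frac\kappa{2r}-\frac{C(A_1+A_2)}r-\frac C{r^2}\geq\frac\kappa{2r}-\frac{C'}{r^2}.
\]

\subsection{Two changes of unknown.}\label{a:change}

On $\Omega$, write $s\rho=t^2M$ with $M=sw^2b$. Then $\nabla\log M=-2\kappa x/r+O(1/r)$. For $Y=tq$,
\[
\frac{\dv_2(s\rho\nabla q)}{tM}=\Delta_2Y+\nabla\log M\cdot\nabla Y-\frac{\dv_2(M\nabla t)}{tM}\,Y .
\]
Since $\partial_rt=0$, the last coefficient is $O(1/(rz))$. So is $m^2/s^2$. This gives the inequality used in Lemma~\ref{l:pos}.

Next put $l=\log(tw^2)$ and write $s\tilde\rho=e^lzb_1$, where $b_1=\sqrt{1-t^2}\,(1-n_1^2)b$ obeys the bounds of (D1). For $\Psi=e^lY$, the equation of the stream function becomes
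\[
\Delta_2Y+\nabla\log\frac{w^2}{rb_1}\cdot\nabla Y+\bigl(\Delta_2l-\nabla l\cdot\nabla\log(zb_1)\bigr)Y=0 .
\]
Up to $O(r^{-2})$, we have $\Delta_2l=-z^{-2}-2\kappa/r$ and $\nabla l\cdot\nabla\log z=z^{-2}-2\kappa/r$. Also $\nabla l\cdot\nabla\log b_1=O(1/(rz))$. So the last coefficient is $-2/z^2+O(1/(rz))$.

\subsection{Atomic energies.}\label{a:en}

The first two levels of $-\Delta-2/r$ are $-1$ and $-1/4$. This gives $e_1=-1$ and $e_4\geq-5/2$. The trial function $e^{-27(|y_1|+|y_2|)/32}$ gives $e_2\leq-729/512$. For the lower bounds we follow Bazley \cite{Ba}. Let $\pi_j$ project the $j$th electron onto $e^{-r}$. The mean of $|y_1-y_2|$ in the product state is $35/16$, so $|y_i-y_j|^{-1}\geq\frac{16}{35}\pi_i\pi_j$ by the Cauchy--Schwarz inequality. Therefore
\[
e_n\geq\min_{0\leq j\leq n}\Bigl(-j-\frac{n-j}4+\frac8{35}j(j-1)\Bigr),
\]
which equals $-54/35$ for $n=2$ and $-251/140$ for $n=3$.

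\subsection{The test functions.}\label{a:m}

Take $R=0$. We have $|\nabla\xi_0|^2=2\xi_0/r$, $\Delta\xi_0=2/r$ and $\omega\cdot\nabla\xi_0=\xi_0/r$. Since $2\kappa\nu=1$, \eqref{eq:m} holds with
\[
k(\xi)=\frac{2\nu-1}{1+\xi}-\frac{2\nu(\nu+1)\xi}{(1+\xi)^2}.
\]

\begin{thebibliography}{AHHM}
\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem[AHHM]{AHHM} R. Ahlrichs, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, J. D. Morgan III, \emph{Bounds on the decay of electron densities with screening}, Phys. Rev. A 23 (1981), 2106.
\bibitem[AB]{AB} C.-O. Almbladh, U. von Barth, \emph{Exact results for the charge and spin densities, exchange-correlation potentials, and density-functional eigenvalues}, Phys. Rev. B 31 (1985), 3231.
\bibitem[Ba]{Ba} N. W. Bazley, \emph{Lower bounds for eigenvalues with application to the helium atom}, Phys. Rev. 120 (1960), 144.
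\bibitem[CHH]{CHH} J.-M. Combes, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{Asymptotics of atomic ground states: the relation between the ground state of helium and the ground state of He$^+$}, J. Math. Phys. 22 (1981), 1299.
\bibitem[FG]{FG} D. G. de Figueiredo, J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations 17 (1992), 339.
\bibitem[FHHS]{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T. \O stergaard S\o rensen, \emph{Analyticity of the density of electronic wavefunctions}, Ark. Mat. 42 (2004), 87.
\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem[GGB]{GGB} P. Gori-Giorgi, T. G\'al, E. J. Baerends, \emph{Asymptotic behaviour of the electron density and the Kohn--Sham potential in case of a Kohn--Sham HOMO nodal plane}, Mol. Phys. 114 (2016), 1086; arXiv:1109.2204.
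\bibitem[Go]{Go} Y. Goto, \emph{Asymptotics of ground states for helium-like and bosonic atoms in a two-cluster region}, arXiv:2609.08257.
\bibitem[HH]{HH} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A 16 (1977), 1782.
\bibitem[HHS]{HHS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T. \O stergaard S\o rensen, \emph{Electron wavefunctions and densities for atoms}, Ann. Henri Poincar\'e 2 (2001), 77.
\bibitem[JN]{JN} T. Jecko, C. No\^us, \emph{On the analyticity of electronic reduced densities for molecules}, arXiv:2104.14181.
\bibitem[JK]{JK} D. Jerison, C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985), 463.
\bibitem[KS]{KS} W. Kohn, L. J. Sham, \emph{Self-consistent equations including exchange and correlation effects}, Phys. Rev. 140 (1965), A1133.
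\bibitem[Le]{Le} M. Levy, \emph{Electron densities in search of Hamiltonians}, Phys. Rev. A 26 (1982), 1200.
\bibitem[Li]{Li} E. H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. 24 (1983), 243.
\bibitem[MS]{MS} J. D. Morgan III, B. Simon, \emph{Behavior of molecular potential energy curves for large nuclear separations}, Int. J. Quantum Chem. 17 (1980), 1143.
\bibitem[O]{O} OpenAI, \emph{A Coulomb ground-state density without Kohn--Sham ensemble representation}, preprint, September 2026, github.com/openai/math.
\bibitem[Si]{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447.
\end{thebibliography}

\end{document}
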